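# Cocompact lattices in complete Kac–Moody groups via reduced words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Capdeboscq and Thomas on cocompact lattices in complete Kac–Moody groups. One argument with the Bruhat decomposition, applied to monomial matrices over the group, replaces their four coverings of complexes of groups. The proof also removes their restriction on the Cartan matrix and settles the case they left open: a complete Kac–Moody group with right-angled Weyl group has a cocompact lattice over every finite field.

## 1. Introduction

Let $G$ be a complete Kac–Moody group over $\mathbb F_q$, completed in the building topology [CR, §1.2], with generalised Cartan matrix $(a_{ij})_{i,j\in I}$. Its Weyl group $W=\langle s_i : i\in I\rangle$ has Coxeter matrix $(m_{ij})$ and is assumed infinite. We call $W$ *right-angled* if $m_{ij}\in\{2,\infty\}$ for all $i\ne j$. Its *commutation graph* then has vertex set $I$, with $i$ and $j$ joined when $m_{ij}=2$.

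### Previous results

Under the hypothesis

$$a_{ij}a_{ji}\ge 4\ \Longrightarrow\ |a_{ij}|,|a_{ji}|\ge 2, \tag{H}$$

Capdeboscq and Thomas [CT2, Theorems 1 and 2] proved the following.

- **(I)** If $W$ is right-angled, and $q$ is even or $q\equiv 3 \pmod 4$, then $G$ has a chamber-transitive cocompact lattice.
- **(IIa)** If $W$ is right-angled, $q\equiv1\pmod 4$ and the commutation graph has no edges, then $G$ has a cocompact lattice with two orbits of chambers that is transitive on each type of panel.
- **(IIb)** If $W$ is right-angled, $q\equiv1\pmod 4$ and the commutation graph is a cycle of length at least $5$, then $G$ has a cocompact lattice with $F$ orbits of chambers, for each positive multiple $F$ of $8$.
- **(III)** If $W$ is a free product of finite special subgroups, then $G$ has a finitely generated free cocompact lattice.

They left open whether a cocompact lattice exists for every right-angled $W$ when $q\equiv1\pmod4$ [CT2, §3.4].

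Earlier, Rémy and Ronan [RR] had found chamber-transitive lattices in particular groups of Kac–Moody type with right-angled Weyl group. Rank $2$ is studied in [CT1] and, for another completion, in [CHR]. In (III) the group acts on a tree, so that statement is close to the theory of uniform tree lattices [BK]. I know of no proof of (I)–(III) as a whole other than that of [CT2], and of no solution of the open case.

### Results

We do not assume (H).

**Theorem A.** *Let $W$ be right-angled, and let $\chi$ be the chromatic number of its commutation graph.*

1. *If $q$ is even or $q\equiv3\pmod4$, then $G$ has a chamber-transitive cocompact lattice.*
2. *If $q\equiv1\pmod4$, then for every positive multiple $F$ of $2^\chi$, the group $G$ has a cocompact lattice that acts freely on chambers, with $F$ orbits of chambers and $F/2$ orbits of panels of each type.*

Part 1 gives (I). Part 2 gives (IIa), where $\chi=1$ and $F=2$, and (IIb), where $\chi\le3$. It also settles the open case. For even cycles it improves $8$ to $4$.

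Let $V$ be a finite simple graph, with adjacency written $\sim$. Suppose that $I$ is partitioned into nonempty *blocks* $I_v$ ($v\in V$) such that each $W_v=\langle s_i:i\in I_v\rangle$ is finite and, for $u\neq v$, $i\in I_u$, $j\in I_v$,

$$m_{ij}=2\ \text{ if } u\sim v,\qquad m_{ij}=\infty\ \text{ otherwise.}$$

We then call $W$ a *graph product of finite special subgroups*. Right-angled groups are the case of singleton blocks. The groups in (III) are the case where $V$ has no edges. In general, the *graph product* of a family of groups indexed by $V$ is their free product modulo the relations making adjacent factors commute.

**Theorem B.** *Let $W$ be a graph product of finite special subgroups, and let $d_v$ be the number of chambers in a residue of type $I_v$. For every $q$, the group $G$ has a cocompact lattice isomorphic to the kernel of the natural map from the graph product of the groups $\mathbb Z/d_v$ to their direct product. If $V$ has no edges, this lattice is a finitely generated free group.*

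The last sentence gives (III).

### The idea, and credits

For (I), take a suitable finite subgroup transitive on each panel of the base chamber. A shortest word in these subgroups lies in a nontrivial Bruhat cell, so together they generate a discrete group.

In the other cases such transitive subgroups need not exist in $G$. We construct them instead in a group of monomial matrices over $G$, where the same argument works. The lattice then appears in one diagonal entry.

The finite subgroups of $\mathrm{SL}_2(\mathbb F_q)$ in §5 are those used in [CT1, CT2], and we prove what we need about them. Comparing a graph product with the direct product is a standard way to prove commensurability; see [JS]. Using colourings to build finite quotients of right-angled Coxeter groups is familiar from [DJ].

## 2. Standard facts

We use the following basic properties of $G$. See [T] or [M, Chapter 7] for the minimal group, [CR, Proposition 1] for its completion, and [AB, Chapters 6 and 8] for BN-pairs and root groups.

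**(K1)** $G$ has a BN-pair with Weyl group $W$, and $B$ is compact and open. Thus $G=\bigsqcup_{w\in W}BwB$, and $BwB\cdot Bw'B=Bww'B$ whenever $\ell(ww')=\ell(w)+\ell(w')$. Put $P_i=B\cup Bs_iB$. For nonempty $J\subseteq I$, the subgroups $P_j$ ($j\in J$) generate $B\langle s_j:j\in J\rangle B$. The set of chambers is $G/B$, and the set of panels of type $i$ is $G/P_i$.

**(K2)** There are homomorphisms $\varphi_i:\mathrm{SL}_2(\mathbb F_q)\to P_i$. Through $\varphi_i$, the group $\mathrm{SL}_2(\mathbb F_q)$ acts on $P_i/B$ as it does on the projective line. The stabiliser of $B$ is the upper triangular subgroup.

**(K3)** If $m_{ij}=2$, the images of $\varphi_i$ and $\varphi_j$ commute.

**(K4)** The elements $h_j=\varphi_j(-1)$ commute with one another, and $h_j\varphi_i(g)h_j^{-1}=\varphi_i(\delta g\delta^{-1})$, where $\delta=\operatorname{diag}(\pm1,1)$ depends only on $i$ and $j$.

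Since $B$ is compact and open, a subgroup $\Gamma\le G$ is a cocompact lattice as soon as $\Gamma\cap B$ and $\Gamma\backslash G/B$ are finite.

We also use Tits' solution of the word problem [AB, Theorem 2.33]: a word in the $s_i$ is reduced if no sequence of braid moves turns it into a word with two equal consecutive letters. A *braid move* replaces an alternating subword $s_is_j\cdots$ of length $m_{ij}<\infty$ by the subword $s_js_i\cdots$ of the same length.

From now on, $W$ is a graph product of finite special subgroups. Put

$$P_v=BW_vB,\qquad M_v=\langle \varphi_i(\mathrm{SL}_2(\mathbb F_q)) : i\in I_v\rangle .$$

The group $P_v$ is compact, so $P_v/B$ is finite. By (K2), $M_vBP_i=M_vP_i=M_vB$ for $i\in I_v$, so $P_v=M_vB$. By (K3), $M_u$ and $M_v$ commute when $u\sim v$.

## 3. A criterion for cocompact lattices

Call a sequence $v_1,\dots,v_k$ in $V$ *reduced* if there is no pair $j<l$ such that $v_j=v_l$ and all terms strictly between them are adjacent to $v_j$.

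**Lemma 1.** *If $k\ge1$, the sequence $v_1,\dots,v_k$ is reduced, and $g_j\in P_{v_j}\setminus B$ for all $j$, then $g_1\cdots g_k\notin B$.*

*Proof.* We have $g_j\in Bw_jB$ with $1\ne w_j\in W_{v_j}$. Choose a reduced word for each $w_j$, and concatenate these to form a word $\mathbf w$. By (K1), it suffices to show that $\mathbf w$ is reduced.

Given any word and a vertex $v$, delete the letters from blocks adjacent to $v$. In what remains, call the maximal runs of letters from the block $I_v$ the *$v$-syllables*. By hypothesis, the syllables of $\mathbf w$ are the chosen words for the $w_j$, so they are all reduced.

A braid move within one block changes one syllable by a braid move. Any other braid move swaps two letters from adjacent blocks, and changes no syllable. So after any sequence of braid moves all syllables are still reduced, and no two consecutive letters are equal. By Tits' theorem, $\mathbf w$ is reduced. ∎

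Let $\Omega$ be a nonempty finite set. Let $H=G\wr\operatorname{Sym}(\Omega)$ be the group of $\Omega\times\Omega$ monomial matrices over $G$. Row $x$ of $\lambda\in H$ has a single nonzero entry $\lambda[x]\in G$, in a column that we denote by $x\lambda$. This defines a right action of $H$ on $\Omega$, and

$$(\lambda\mu)[x]=\lambda[x]\,\mu[x\lambda]. \tag{1}$$

We identify $G$ with the scalar matrices, so $H=G$ when $\Omega$ is a point. For $X\subseteq H$, write $X[x]=\{\lambda[x]:\lambda\in X\}$.

**Proposition 2.** *Let $Z\le B$ be finite. Let $\Lambda_v$ ($v\in V$) be subgroups of $H$ that contain $Z$ and generate a group $\Lambda$ transitive on $\Omega$. Suppose that, for all $u,v\in V$ and $x\in\Omega$:*

- *(a) $\Lambda_u\Lambda_v=\Lambda_v\Lambda_u$ if $u\sim v$;*
- *(b) $\Lambda_v[x]\,B=P_v$;*
- *(c) if $\lambda\in\Lambda_v$ and $\lambda[x]\in B$, then $\lambda\in Z$.*

*Fix $o\in\Omega$, with stabiliser $\Lambda^o\le\Lambda$. Then $\gamma\mapsto\gamma[o]$ is an isomorphism from $\Lambda^o$ onto a cocompact lattice $\Gamma\le G$, and*

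$$|\Gamma\backslash G/B|=|\Omega|,\qquad |\Gamma\backslash G/P_v|=|\Omega/\Lambda_v| .$$

*If $Z=1$, then $\Gamma$ acts freely on $G/B$. If in addition $\Lambda_u$ and $\Lambda_v$ commute whenever $u\sim v$, then $\Lambda$ is the graph product of the $\Lambda_v$.*

*Proof.* **Step 1: $\Lambda[o]\,B=G$.** For $\lambda\in\Lambda$, (1) and (b) give

$$(\lambda\Lambda_v)[o]\,B=\lambda[o]\,P_v. \tag{2}$$

So $\Lambda[o]\,B$ is stable under right multiplication by every $P_v$, and these groups generate $G$.

**Step 2: if $\lambda\in\Lambda\setminus Z$, then $\lambda[x]\notin B$ for all $x$.** Write $\lambda=\lambda_1\cdots\lambda_k$ with $\lambda_j\in\Lambda_{v_j}$ and $k$ minimal. No factor lies in $Z$: this is clear if $k=1$, and otherwise such a factor could be absorbed into a neighbour. The sequence $v_1,\dots,v_k$ is reduced, since for an offending pair $j<l$, condition (a) would give

$$\Lambda_{v_j}\Lambda_{v_{j+1}}\cdots\Lambda_{v_l}=\Lambda_{v_{j+1}}\cdots\Lambda_{v_l},$$

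and hence a shorter expression. By (1), (b) and (c), $\lambda[x]=g_1\cdots g_k$ with $g_j\in P_{v_j}\setminus B$. Now apply Lemma 1.

**Step 3: conclusion.** By (1), $\gamma\mapsto\gamma[o]$ is a homomorphism on $\Lambda^o$. By Step 2 it is injective, and its image $\Gamma$ satisfies $\Gamma\cap B=Z$. Consider

$$\beta:\Lambda/Z\to G/B,\qquad \lambda Z\mapsto\lambda[o]\,B .$$

This map is surjective by Step 1. If $(\lambda\nu)[o]B=\lambda[o]B$, then $\nu[o\lambda]\in B$, so $\nu\in Z$ by Step 2. Thus $\beta$ is a bijection.

By (1), $\beta$ carries the left action of $\Lambda^o$ to that of $\Gamma$. By (2), it induces a bijection $\Lambda/\Lambda_v\to G/P_v$. Since $\Lambda^o\backslash\Lambda\cong\Omega$ and $Z$ acts trivially on $\Omega$, both orbit counts follow, and $\Gamma$ is a cocompact lattice. If $Z=1$, its action on $G/B$ is that of $\Lambda^o$ on $\Lambda$, which is free.

Under the final hypothesis, the graph product of the $\Lambda_v$ maps onto $\Lambda$. The argument of Step 2, applied to a shortest expression for a nontrivial element of the graph product, shows that the entries of its image lie outside $B$. So this map is injective. ∎

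## 4. Constructing the groups $\Lambda_v$

A subgroup of $M_v$ acting freely on $P_v/B$ may have several orbits. We make up for this with a permutation matrix.

**Proposition 3.** *Let $c:V\to\{1,\dots,r\}$ give adjacent vertices different colours. Let $\Omega=\Omega_1\times\dots\times\Omega_r$ be a product of nonempty finite sets. For each $v$, suppose given*

- *a subgroup $A_v\le M_v$ acting freely on $P_v/B$, with $d_v$ orbits;*
- *a permutation $\sigma_v$ of $\Omega_{c(v)}$ whose cycles all have length $d_v$.*

*Let $\sigma_v$ act on $\Omega$ through the coordinate $c(v)$, and suppose that the $\sigma_v$ generate a transitive group on $\Omega$.*

*Then $G$ has a cocompact lattice that acts freely on $G/B$ with $|\Omega|$ orbits and has $|\Omega|/d_v$ orbits on $G/P_v$. It is isomorphic to a point stabiliser in the graph product of the groups $A_v\times\langle\sigma_v\rangle$, where each $A_v$ acts trivially on $\Omega$.*

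*Proof.* As $P_v=M_vB$, we can choose $d_v$ elements of $M_v$ representing the $A_v$-orbits on $P_v/B$. Label the points of each cycle of $\sigma_v$ in $\Omega_{c(v)}$ bijectively by these elements. For $x\in\Omega$, let $t_v(x)$ be the label of its coordinate $x_{c(v)}$.

View $A_v$ as a group of scalar matrices and $\sigma_v$ as a permutation matrix, and put

$$D_v=\operatorname{diag}\big(t_v(x)\big)_{x\in\Omega},\qquad \Lambda_v=D_v^{-1}\big(A_v\times\langle\sigma_v\rangle\big)D_v .$$

The group $\Lambda_v$ acts on $\Omega$ as $\langle\sigma_v\rangle$ does. We apply Proposition 2 with $Z=1$.

Let $u\sim v$. The matrices in $A_u\cup\{D_u\}$ commute with those in $A_v\cup\{D_v\}$, because all are diagonal and $M_u$ commutes with $M_v$. The permutation $\sigma_u$ commutes with scalars. It also commutes with $\sigma_v$ and $D_v$, because these involve only the coordinate $c(v)\ne c(u)$. The same holds with $u$ and $v$ exchanged. So $\Lambda_u$ and $\Lambda_v$ commute, which gives (a).

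For $a\in A_v$ and $k\in\mathbb Z/d_v$,

$$(D_v^{-1}a\sigma_v^kD_v)[x]=t_v(x)^{-1}\,a\,t_v(x\sigma_v^k).$$

As $(a,k)$ varies, $a\,t_v(x\sigma_v^k)B$ runs through $P_v/B$ exactly once: $k$ selects an $A_v$-orbit, and $a$ selects a point of it. Since $t_v(x)\in P_v$, the map $\lambda\mapsto\lambda[x]B$ is a bijection $\Lambda_v\to P_v/B$. This gives (b) and (c). ∎

## 5. Proofs of the theorems

### Proof of Theorem A

Here $V=I$ is the commutation graph.

Identify $\mathbb F_q^2$ with $\mathbb F_{q^2}$. Multiplication by the elements of norm $1$ gives a cyclic subgroup $C\le\mathrm{SL}_2(\mathbb F_q)$ of order $q+1$. An element of $C$ that fixes a line lies in $\mathbb F_q$, and so equals $\pm1$.

**Case $q$ even.** The group $C$ acts freely, hence transitively, on the $q+1$ points of the projective line. By (K2) and (K3), Proposition 2 applies with $\Omega$ a point, $Z=1$ and $\Lambda_i=\varphi_i(C)$.

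**Case $q\equiv3\pmod4$.** Now $-1$ is not a square. Let

$$Q=\{g\in\mathrm{SL}_2(\mathbb F_q): g^{\mathsf T}g=\pm1\}.$$

A nonzero vector $(a,b)$ has $a^2+b^2\neq0$, so after scaling we may assume $a^2+b^2=\varepsilon=\pm1$. The vector is then the first column of

$$\begin{pmatrix}a&-\varepsilon b\\ b&\varepsilon a\end{pmatrix}\in Q .$$

Hence $Q$ is transitive on the projective line. An upper triangular element of $Q$ with first row $(a,b)$ has $a^2=\pm1$ and $ab=0$, so it equals $\pm1$. Also, $\operatorname{diag}(-1,1)$ normalises $Q$.

By (K4), $Z=\langle h_j:j\in I\rangle$ is a finite subgroup of $B$ that normalises every $\varphi_i(Q)$. Put $\Lambda_i=\varphi_i(Q)Z$. Then (K2) gives $\Lambda_iB=P_i$ and $\Lambda_i\cap B=Z$. If $i\sim j$, then (K3) gives $\Lambda_i\Lambda_j=\varphi_i(Q)\varphi_j(Q)Z=\Lambda_j\Lambda_i$. So Proposition 2 applies with $\Omega$ a point. This proves part 1.

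**Case $q\equiv1\pmod4$.** The subgroup of $C$ of odd order $(q+1)/2$ does not contain $-1$. Its image $A_i$ under $\varphi_i$ therefore acts freely on $P_i/B$, with $d_i=2$ orbits.

Choose a proper colouring $c$ with $\chi$ colours. Since $W$ is infinite, the graph is not complete, so $\chi<|I|$. Thus two distinct vertices $j,j'$ share a colour, say colour $1$. Write $F=2^\chi e$, and put

$$\Omega_1=\mathbb Z/2e,\qquad \Omega_2=\dots=\Omega_\chi=\mathbb Z/2 .$$

Let $\sigma_j$ be $y\mapsto-1-y$ on $\Omega_1$. For $i\neq j$, let $\sigma_i$ be $y\mapsto1-y$ on $\Omega_{c(i)}$.

These involutions change parity, so all their cycles have length $2$. The product $\sigma_j\sigma_{j'}$ is $y\mapsto y+2$, so $\langle\sigma_j,\sigma_{j'}\rangle$ is transitive on $\Omega_1$. Every colour is used, so the $\sigma_i$ generate a transitive group on $\Omega$. Since $|\Omega|=F$, Proposition 3 gives part 2. ∎

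### Proof of Theorem B

Give each vertex its own colour. Take $A_v=1$, so that $d_v=|P_v/B|$. Let $\sigma_v$ be $y\mapsto y+1$ on $\Omega_{c(v)}=\mathbb Z/d_v$. The graph product of the groups $\mathbb Z/d_v$ acts on $\Omega$ through the regular action of their direct product. So the lattice given by Proposition 3 is isomorphic to the stated kernel.

This kernel is finitely generated, as it has finite index in a finitely generated group. If $V$ has no edges, it is a subgroup of a free product that meets every conjugate of every factor trivially. Such a subgroup is free, by the Kurosh subgroup theorem [S, Chapter I, §5.5]. ∎

## 6. Comparison with the original proof

The proof in [CT2] constructs and verifies a separate covering of complexes of groups for each of (I), (IIa), (IIb) and (III). It relies on:

- the Davis realisation of the building and its simple connectivity;
- developability and covering theory for complexes of groups;
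- Levi decompositions, and arguments from the rank $2$ paper [CT1];
- for (IIb), surface tessellations of Futer and Thomas that satisfy a homological condition.

None of these is used here. Beyond the textbook facts of §2, and Kurosh's theorem for freeness, the argument consists of Lemma 1 and Propositions 2 and 3. Each case is then a choice of finite groups and permutations.
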